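\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Disjoint objects and the Boolean spectrum]{Disjoint objects and the Boolean spectrum of a Grothendieck category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\PSpc}{PSpc}
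\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\bfE{\mathbf E}
\def\bfL{\mathbf L}
\def\bbZ{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\longiso}{\xrightarrow{\ \sim\ }}

\begin{document}

\keywords{Boolean lattice, essentially closed subcategory, Grothendieck
  category, natural class, spectral category, support}

\subjclass[2020]{18E10 (primary), 06E15, 18E40, 18E45 (secondary)}

\begin{abstract}
  A short proof is given of Krause's classification of the
  subcategories of a Grothendieck category that are closed under
  coproducts, subobjects, and essential extensions, and of the
  universal property of the associated support. The proof uses one
  relation between objects: having no non-zero subobject in common.
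  This relation determines the subcategories in question, and it does
  not change when one passes to the spectral category. One of the
  support axioms needs a correction, which is explained.
\end{abstract}

\maketitle

\section{Introduction}

The spectral category $\Spec\A$ of a Grothendieck category $\A$ was
constructed by Gabriel and Oberst \cite{GO1966}. It has the same objects
as $\A$, the essential monomorphisms become invertible in it, and all its
short exact sequences split. Krause showed that the localising
subcategories of $\Spec\A$ form a Boolean lattice $\bfL(\Spec\A)$, and he
calls the Stone space $\Spc\A$ of this lattice the \emph{Boolean
  spectrum} \cite{Kr2024}. The localising subcategory generated by an
object $X$ then becomes a clopen subset $\supp(X)\subseteq\Spc\A$.

The main result of \cite{Kr2024} has two parts, Theorems~3.3 and~3.8
there. The first classifies the \emph{essentially closed} subcategories
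of $\A$, that is, those closed under all coproducts, subobjects, and
essential extensions. We write $\gen X$ for the one generated by $X$.

\begin{Thm}[Theorem~\ref{th:class}]
  A class of objects is essentially closed in $\A$ if and only if it is
  localising in $\Spec\A$. These classes form a complete Boolean
  lattice, which the support identifies with $\Clop(\Spc\A)$.
\end{Thm}

The second part characterises the support, in the manner of Balmer's
theorem for tensor triangulated categories \cite{Ba2005}.

\begin{Thm}[Theorem~\ref{th:support}]
  Let $T$ be a topological space and $\sigma\colon\Ob\A\to\Clop(T)$ a
  map such that
  \begin{enumerate}
  \item[(S$0$)] $\sigma(0)=\varnothing$,
  \item[(S$1$)] $\sigma(X)=T$ for at least one object $X$,
  \item[(S$\vee$)] $\sigma(X\oplus Y)=\sigma(X)\cup\sigma(Y)$ for all $X,Y$,
  \item[(S$\wedge$)] $\sigma(Z)=\sigma(X)\cap\sigma(Y)$ whenever
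    $\gen Z=\gen X\cap\gen Y$.
  \end{enumerate}
  Then exactly one continuous map $f\colon T\to\Spc\A$ satisfies
  $\sigma(X)=f^{-1}(\supp(X))$ for all $X$. The pair $(\Spc\A,\supp)$
  itself has these four properties.
\end{Thm}

In \cite{Kr2024} condition (S$1$) asks for $\sigma(X)=T$ whenever $X$ is
a generator of $\A$. The support does not have that property, already for
abelian groups; one has to take generators of $\Spec\A$ instead. The form
of (S$1$) given above is implied by either version, so the universal
property is proved here for both. See Remark~\ref{re:generator}.

In this note we derive both theorems from two elementary lemmas. Call two
objects \emph{disjoint} if no non-zero object embeds into both, and let
$\neg\X$ be the class of objects that are disjoint from all members of
$\X$. The first lemma says that in any Grothendieck category the
essentially closed subcategories are the solutions of
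\[\C=\neg\neg\C.\]
The second says that the operation $\neg$ is the same for $\A$ and for
$\Spec\A$. The classification follows by applying the first lemma twice,
and the equation above also accounts for the Boolean structure.

The proof in \cite{Kr2024} transports each closure property along the
canonical functor $P\colon\A\to\Spec\A$. It uses that $P$ is left exact
and preserves coproducts, injective envelopes, and the equivalence
$(\Inj\A)/\Rad(\Inj\A)\simeq\Spec\A$. The Boolean structure is obtained
separately, from a study of joins of localising subcategories and of
torsion pairs. None of these steps occurs in our proof of the two
theorems. We quote just the two results that are needed to state them:
the theorem of Gabriel and Oberst that $\Spec\A$ is a Grothendieck
category with split exact sequences, and Stone's representation theorem.

For modules the first lemma is known. There the essentially closed
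subcategories are called saturated or natural classes, and they form a
Boolean lattice by work of Dauns \cite{Da1997} and Zhou \cite{Zh1996}.
Their description as double complements is treated in
\cite{ARR2001,DZ2006}, and we use the same idea. That theory does not
make the comparison with $\bfL(\Spec\A)$. Our contribution is the
observation that the double complement argument, run in $\Spec\A$ as well
as in $\A$, makes this comparison immediate.

The paper is organised as follows. In \S\ref{se:closed} we treat
disjointness and the lattice of essentially closed subcategories, without
reference to the spectral category. The two theorems are proved in
\S\ref{se:spectrum}. In \S\ref{se:appl} we deduce the other two theorems
displayed in the introduction of \cite{Kr2024}, which concern localising
and definable subcategories.

\section{Essentially closed subcategories}\label{se:closed}

Throughout, $\A$ is a Grothendieck category. Subcategories are full and
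closed under isomorphisms, and we identify them with their classes of
objects. In this section we describe the essentially closed subcategories
in terms of disjointness and read off their lattice structure.

\subsection*{Disjoint objects}

A subcategory is \emph{essentially closed} if it is closed under
subobjects, essential extensions, and all coproducts, including the empty
one. The intersection of the essentially closed subcategories containing
a class $\X$ is denoted by $\gen\X$.

\begin{defn}
  Objects $X$ and $Y$ are \emph{disjoint} if no non-zero object admits
  monomorphisms to both of them. For a class of objects $\X$ we put
  \[\neg\X:=\{Y\in\A\mid Y\text{ is disjoint from every }X\in\X\}.\]
\end{defn}

The operation $\neg$ reverses inclusions, and $\X\subseteq\neg\neg\X$
because disjointness is symmetric.

\begin{lem}\label{le:double}
  For every class $\X$ the subcategory $\neg\X$ is essentially closed,
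  and
  \[\gen\X=\neg\neg\X.\]
\end{lem}

\begin{proof}
  Clearly $\neg\X$ is closed under subobjects. It is closed under
  essential extensions $Y\subseteq Y'$, since every non-zero subobject of
  $Y'$ meets $Y$. Now let $0\neq U\subseteq\coprod_\alpha Y_\alpha$ with
  all $Y_\alpha$ in $\neg\X$. As filtered colimits are exact, there is a
  finite set of indices $F$ with
  \[V:=U\cap\coprod_{\alpha\in F}Y_\alpha\neq 0.\]
  Take $F$ minimal and pick $\beta\in F$. The projection $V\to Y_\beta$
  has zero kernel by minimality. So $V$ embeds into no object of $\X$,
  and neither does $U$. Thus $\neg\X$ is essentially closed. The same
  holds for $\neg\neg\X$, whence $\gen\X\subseteq\neg\neg\X$.

  Conversely, let $Y\in\neg\neg\X$. Consider the sets of non-zero
  subobjects of $Y$ whose members lie in $\gen\X$ and have a direct sum.
  Directness can be tested on finite subsets, again because filtered
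  colimits are exact. So Zorn's lemma gives a maximal such set, and its
  sum $Y_0$ lies in $\gen\X$. Let $U\subseteq Y$ satisfy $U\cap Y_0=0$.
  By maximality $U$ has no non-zero subobject in $\gen\X$, and therefore
  $U\in\neg\X$. Then $Y$ is disjoint from its own subobject $U$, so
  $U=0$. Hence $Y_0$ is essential in $Y$, and $Y\in\gen\X$.
\end{proof}

Written out, the lemma says that $Y\in\gen\X$ if and only if each
non-zero subobject of $Y$ has a non-zero subobject that embeds into a
member of $\X$.

\subsection*{The Boolean lattice}

Let $\C$ and $\D$ be essentially closed. Both are closed under
subobjects, and $\D=\neg\neg\D$ by Lemma~\ref{le:double}. This gives
\begin{equation}\label{eq:neg}
  \C\subseteq\neg\D\iff\C\cap\D=0
  \qquad\text{and}\qquad
  \C\subseteq\D\iff\C\cap\neg\D=0.
\end{equation}

\begin{prop}\label{pr:Boole}
  The essentially closed subcategories of $\A$ form a complete Boolean
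  lattice $\bfE(\A)$ with complement $\neg$. Each of them equals $\gen X$
  for some object $X$.
\end{prop}

\begin{proof}
  Fix a generator $G$. Given an essentially closed $\C$, let $X\in\C$ be
  the coproduct of those quotients $G/U$ that lie in $\C$. A non-zero
  object $V\in\C$ receives a non-zero morphism from $G$, whose image is
  one of these quotients. So $V$ is not disjoint from $X$. Thus
  $\C\cap\neg\gen X=0$, and $\C=\gen X$ by \eqref{eq:neg}. In particular
  $\C$ is determined by a set of subobjects of $G$. Hence $\bfE(\A)$ is a
  set, and it is a complete lattice with intersections as meets.

  The map $\neg$ is an order reversing involution of $\bfE(\A)$. Applied
  to $\C\cap\neg\C=0$ it yields $\neg\C\vee\C=\A$, so $\neg\C$ is a
  complement of $\C$. Finally, for $\B,\C,\D$ in $\bfE(\A)$ we get from
  \eqref{eq:neg}
  \[\B\cap\C\subseteq\D\iff\B\cap\C\cap\neg\D=0
    \iff\C\subseteq\neg(\B\cap\neg\D).\]
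  So $\B\cap-$ has a right adjoint and preserves all joins. In particular
  the lattice is distributive.
\end{proof}

Disjoint modules are usually called orthogonal \cite{MM1990}. The two
halves of the proof of Lemma~\ref{le:double} are categorical forms of the
projection argument and the maximal direct sum argument from the theory
of natural classes \cite{DZ2006}. The second paragraph of the last proof
is standard for pseudocomplements; cf.\ \cite{Fr1962}. In
\cite[Remark~3.5]{Kr2024} the description of the complement is noted
after the classification, while for us it is the starting point.

\section{The Boolean spectrum}\label{se:spectrum}

We now show that disjointness is not affected by passing to the spectral
category. The classification and the universal property follow.

\subsection*{The spectral category}

The category $\Spec\A$ has the objects of $\A$, and its morphisms are
given by
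\[\Hom_{\Spec\A}(X,Y)=\varinjlim_{X'}\Hom_\A(X',Y),\]
where $X'$ runs through the essential subobjects of $X$. Morphisms
represented by $f\colon X'\to Y$ and $g\colon Y'\to Z$ are composed by
restricting $f$ to $f^{-1}(Y')$. This is the localisation of $\A$ at the
essential monomorphisms; see also \cite{AFGJ2019}. The canonical functor
$P\colon\A\to\Spec\A$ is additive and is the identity on objects. Two
facts are immediate from the formula.
\begin{enumerate}
\item[(P1)] Each morphism $X\to Y$ in $\Spec\A$ has the form
  $P(f)P(i)^{-1}$, where $i\colon X'\to X$ is an essential subobject and
  $f\colon X'\to Y$ is in $\A$. One may replace $X'$ by any smaller
  essential subobject.
\item[(P2)] $P(f)=0$ if and only if $\Ker f$ is essential in the domain
  of $f$. In particular, $P$ annihilates a monomorphism only when its
  domain is zero, and $P(X)=0$ only when $X=0$.
\end{enumerate}
The theorem of Gabriel and Oberst states that \emph{$\Spec\A$ is a
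  Grothendieck category in which every short exact sequence splits}
\cite[\S1]{GO1966}; see also \cite[V.7]{St1975}.

\begin{lem}\label{le:same}
  Two objects are disjoint in $\A$ if and only if they are disjoint in
  $\Spec\A$.
\end{lem}

\begin{proof}
  First we note that $f$ is a monomorphism if and only if $P(f)$ is one.
  If $f$ is a monomorphism, then $\Ker(fg)=\Ker g$ for all $g$. So
  $P(f)P(g)=0$ implies $P(g)=0$ by (P2), and this suffices by (P1). If
  $P(f)$ is a monomorphism, then $P$ annihilates the inclusion of
  $\Ker f$, so $\Ker f=0$ by (P2).

  Hence $P$ takes a pair of monomorphisms $X\leftarrow W\to Y$ with
  $W\neq0$ to a pair of the same kind. Conversely, take such a pair in
  $\Spec\A$. By (P1) it is represented by morphisms
  $X\leftarrow W'\to Y$ in $\A$ that are defined on one essential
  subobject $W'\subseteq W$. Then $W'\neq0$, and both morphisms are
  monomorphisms since their images under $P$ are.
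\end{proof}

\subsection*{The classification}

A subcategory of a Grothendieck category $\B$ is \emph{localising} if it
is closed under coproducts, extensions, subobjects, and quotients. These
subcategories form a complete lattice $\bfL(\B)$. For a class of objects
$\X$ in $\A$, the \emph{support} $\supp(\X)$ is the smallest localising
subcategory of $\Spec\A$ containing $P(\X)$. It is the join of the
supports $\supp(X)$ of the objects $X\in\X$.

For a Boolean lattice $L$ let $\Spec L$ be its set of prime ideals,
topologised by the basis of sets $\{\mathfrak p\mid x\notin\mathfrak p\}$
with $x\in L$. Stone's theorem says that
$x\mapsto\{\mathfrak p\mid x\notin\mathfrak p\}$ is an isomorphism from
$L$ onto the lattice $\Clop(\Spec L)$ of clopen subsets
\cite[II.4]{Jo1982}.

\begin{thm}\label{th:class}
  A class of objects is essentially closed in $\A$ if and only if it is
  localising in $\Spec\A$. Hence $\bfL(\Spec\A)$ is a complete Boolean
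  lattice, and with $\Spc\A:=\Spec(\bfL(\Spec\A))$ there are lattice
  isomorphisms
  \[\bfE(\A)\longiso\bfL(\Spec\A)\longiso\Clop(\Spc\A).\]
  The first is $\C\mapsto\supp(\C)=P(\C)$, with inverse
  $\U\mapsto P^{-1}(\U)$.
\end{thm}

\begin{proof}
  In $\Spec\A$ all short exact sequences split. So essential
  monomorphisms are invertible, quotients are isomorphic to subobjects,
  and extensions are coproducts. Thus a subcategory of $\Spec\A$ is
  localising if and only if it is essentially closed.

  By Lemma~\ref{le:double}, the essentially closed subcategories of
  either category are the classes $\C$ with $\C=\neg\neg\C$. By
  Lemma~\ref{le:same}, this condition means the same in $\A$ and in
  $\Spec\A$. This proves the first assertion. The others follow from
  Proposition~\ref{pr:Boole} and Stone's theorem, as $P$ is the identity
  on objects.
\end{proof}

From now on we identify these three lattices, so that
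\begin{equation}\label{eq:supp}
  \supp(\X)=\gen\X=\neg\neg\X.
\end{equation}

\subsection*{Support data}

A pair $(T,\sigma)$ satisfying the conditions (S$0$), (S$1$), (S$\vee$),
and (S$\wedge$) from the introduction is called a \emph{support datum} on
$\A$.

\begin{thm}\label{th:support}
  The map $\supp\colon\Ob\A\to\Clop(\Spc\A)$ is a support datum, and
  $\supp(X)=\Spc\A$ if and only if $\gen X=\A$. For each support datum
  $(T,\sigma)$ exactly one continuous map $f\colon T\to\Spc\A$ satisfies
  $\sigma(X)=f^{-1}(\supp(X))$ for all $X$, namely
  \begin{equation}\label{eq:f}
    f(t)=\{\gen X\mid t\notin\sigma(X)\}.
  \end{equation}
\end{thm}

\begin{proof}
  We have $\gen0=0$ and $\gen{X\oplus Y}=\gen X\vee\gen Y$, and
  $\A=\gen X$ for some $X$ by Proposition~\ref{pr:Boole}. So the first
  sentence follows from Theorem~\ref{th:class} and \eqref{eq:supp}.

  Let $(T,\sigma)$ be a support datum. If $\gen X\subseteq\gen Y$, then
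  (S$\wedge$) with $Z=X$ gives $\sigma(X)\subseteq\sigma(Y)$. Every
  element of $\bfE(\A)$ has the form $\gen X$, so
  $\gen X\mapsto\sigma(X)$ is a well defined order preserving map
  $\bfE(\A)\to\Clop(T)$. By the four conditions it preserves the least
  and the greatest element, binary joins, and binary meets. Hence the
  right hand side of \eqref{eq:f} is a prime ideal for each $t\in T$.

  A point $\mathfrak p$ lies in $\supp(X)$ if and only if
  $\gen X\notin\mathfrak p$. So a map $f$ satisfies
  $\sigma(X)=f^{-1}(\supp(X))$ for all $X$ if and only if it is given by
  \eqref{eq:f}. This map is continuous because the sets $\supp(X)$ form a
  basis.
\end{proof}

\begin{rem}\label{re:generator}
  In \cite[Definition~3.6]{Kr2024} one finds instead of (S$1$) the
  condition that $\sigma(G)=T$ for all generators $G$ of $\A$. It fails
  for the support when $\A=\Mod\bbZ$. Indeed, the generator $\bbZ$ is
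  disjoint from $\bbZ/2$, so $\supp(\bbZ)$ misses the non-empty set
  $\supp(\bbZ/2)$.

  The statement becomes true for generators of $\Spec\A$. In that
  category all objects are projective, and $X$ is disjoint from $Y$
  exactly when $\Hom(X,Y)=0$. So $X$ is a generator of $\Spec\A$ if and
  only if $\neg\{X\}=0$, which means $\gen X=\A$. Since (S$\wedge$) makes
  $\sigma$ monotone, our (S$1$) amounts to $\sigma(X)=T$ for all such
  $X$.

  The condition from \cite{Kr2024} implies (S$1$), so
  Theorem~\ref{th:support} contains the existence and uniqueness
  assertion made there. The condition says precisely that $f$ maps into
  the closed subspace $\bigcap_G\supp(G)$, where $G$ runs through the
  generators of $\A$. If one keeps the original definition, then this
  subspace is the universal support datum.
\end{rem}

\section{Localising and definable subcategories}\label{se:appl}

This section recovers Theorems~3.16 and~6.6 of \cite{Kr2024}. Unlike the
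preceding sections, it uses injective envelopes $X\to E(X)$.

\subsection*{Localising subcategories}

We write $\X^\perp$ for the class of objects $Y$ with $\Hom(X,Y)=0$ for
all $X\in\X$, and define ${}^\perp\X$ dually. For a localising
subcategory $\C$ of any Grothendieck category we have
\begin{equation}\label{eq:perp}
  \C^\perp=\neg\C\qquad\text{and}\qquad{}^\perp(\C^\perp)=\C.
\end{equation}
The first equality holds because both sides consist of the objects
without non-zero subobjects in $\C$. The second holds because the
quotient of any object by its largest subobject in $\C$ lies in
$\C^\perp$.

\begin{thm}\label{th:loc}
  The map $\supp\colon\bfL(\A)\to\bfL(\Spec\A)$ preserves all joins and
  finite meets, and $\tau(\U):={}^\perp(P^{-1}(\U^\perp))$ defines a left
  inverse. In particular, it is an embedding of frames.
\end{thm}

\begin{proof}
  By \eqref{eq:perp} for $\Spec\A$ we have $\tau(\U)={}^\perp(\neg\U)$.
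  As $\neg\U$ is closed under injective envelopes, $\tau(\U)$ is the
  common kernel of the functors $\Hom_\A(-,I)$ with $I\in\neg\U$
  injective. So it is localising. For $\C\in\bfL(\A)$ we have
  \[\gen\C\subseteq\U\iff\neg\U\subseteq\neg\C=\C^\perp
    \iff\C\subseteq\tau(\U).\]
  Thus $\supp$ is left adjoint to $\tau$ and preserves joins. Moreover,
  \[\tau\gen\C={}^\perp(\neg\neg\neg\C)={}^\perp(\neg\C)=\C\]
  by Lemma~\ref{le:double} and \eqref{eq:perp}.

  Let $\C,\D\in\bfL(\A)$ and $Y\in\gen\C\cap\gen\D$. A non-zero subobject
  of $Y$ has a non-zero subobject in $\C$, which in turn has a non-zero
  subobject in $\D$, hence in $\C\cap\D$. So $Y\in\gen{\C\cap\D}$. The
  inclusion $\gen{\C\cap\D}\subseteq\gen\C\cap\gen\D$ and the equality
  $\gen\A=\A$ are obvious.
\end{proof}

\subsection*{Definable subcategories}

Let $\A$ be locally coherent, and let $\C\subseteq\A$ consist of the
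objects $X$ with $\Ext^1(F,X)=0$ for all finitely presented $F$. A
category of this form is called \emph{exactly definable}. An example is
the module category of any ring, embedded into a functor category via
$M\mapsto M\otimes-$.

We use the standard dictionary for purity; see \cite[\S3]{CB1994} and
\cite[Chapter~12]{Kr2022}. The subcategory $\C$ is closed under
coproducts in $\A$. The pure subobjects of an object in $\C$ are its
subobjects in $\A$ that belong to $\C$. The pure-injective objects and
envelopes of $\C$ are the injective objects and envelopes of $\A$.

Put $\PSpc\C:=\Spc\A$, and let $\Ind\C$ be the set of isomorphism classes
of indecomposable pure-injectives. Each $I\in\Ind\C$ is the injective
envelope of all its non-zero subobjects. So by Lemma~\ref{le:double}
every non-zero element of $\bfE(\A)$ below $\gen I$ contains $I$, and
$\gen I$ determines $I$. Thus $\supp(I)$ is a single point, and this
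gives the canonical embedding $\Ind\C\hookrightarrow\PSpc\C$.

A subcategory of $\C$ is \emph{pure-essentially closed} if it is closed
under coproducts, pure subobjects, and pure-injective envelopes. The
definable subcategories in the sense of Crawley-Boevey \cite{CB1998} are
examples \cite[Proposition~12.2.8]{Kr2022}.

\begin{thm}\label{th:pure}
  The map $\D\mapsto\supp(\D)$ is a lattice isomorphism from the
  pure-essentially closed subcategories of $\C$ onto $\Clop(\PSpc\C)$,
  and \[\D\cap\Ind\C=\supp(\D)\cap\Ind\C.\]
\end{thm}

\begin{proof}
  Let $\D$ be pure-essentially closed. The subobjects in $\A$ of objects
  in $\D$ form an essentially closed subcategory, because coproducts are
  exact and an essential extension of $X\subseteq D$ embeds into $E(D)$.
  So they form $\gen\D$, and $\gen\D\cap\C=\D$ since $\D$ is closed under
  pure subobjects. Conversely, for $\U\in\bfE(\A)$ the subcategory
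  $\U\cap\C$ is pure-essentially closed. It generates $\U$, since each
  $X\in\U$ embeds into $E(X)\in\U\cap\C$. Theorem~\ref{th:class} now
  gives the isomorphism. Finally, $I\in\Ind\C$ lies in
  $\D=\gen\D\cap\C$ if and only if $\supp(I)\subseteq\supp(\D)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ARR2001} A. Alvarado Garc\'{\i}a, H. Rinc\'on Mej\'{\i}a\ and\
  J. R\'{\i}os Montes, On the lattices of natural and conatural classes
  in $R$-Mod, Comm. Algebra {\bf 29} (2001), 541--556.

\bibitem{AFGJ2019} M.~J. Arroyo Paniagua, A. Facchini, M. Gran\ and\
  G. Janelidze, What is the spectral category?, arXiv:1903.10034.

\bibitem{Ba2005} P. Balmer, The spectrum of prime ideals in tensor
  triangulated categories, J. Reine Angew. Math. {\bf 588} (2005),
  149--168.

\bibitem{CB1994} W. Crawley-Boevey, Locally finitely presented additive
  categories, Comm. Algebra {\bf 22} (1994), 1641--1674.

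\bibitem{CB1998} W. Crawley-Boevey, Infinite-dimensional modules in the
  representation theory of finite-dimensional algebras, in {\it Algebras
    and modules, I (Trondheim, 1996)}, 29--54, CMS Conf. Proc., 23,
  Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Da1997} J. Dauns, Module types, Rocky Mountain J. Math. {\bf 27}
  (1997), 503--557.

\bibitem{DZ2006} J. Dauns\ and\ Y. Zhou, {\it Classes of modules}, Pure
  and Applied Mathematics, 281, Chapman \& Hall/CRC, Boca Raton, FL,
  2006.

\bibitem{Fr1962} O. Frink, Pseudo-complements in semi-lattices, Duke
  Math. J. {\bf 29} (1962), 505--514.

\bibitem{GO1966} P. Gabriel\ and\ U. Oberst, Spektralkategorien und
  regul\"are Ringe im von-Neumannschen Sinn, Math. Z. {\bf 92} (1966),
  389--395.

\bibitem{Jo1982} P.~T. Johnstone, {\it Stone spaces}, Cambridge Studies
  in Advanced Mathematics, 3, Cambridge Univ. Press, Cambridge, 1982.

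\bibitem{Kr2022} H. Krause, {\it Homological theory of representations},
  Cambridge Studies in Advanced Mathematics, 195, Cambridge Univ. Press,
  Cambridge, 2022.

\bibitem{Kr2024} H. Krause, The Boolean spectrum of a Grothendieck
  category, arXiv:2411.16309.

\bibitem{MM1990} S.~H. Mohamed\ and\ B.~J. M\"uller, {\it Continuous and
    discrete modules}, London Mathematical Society Lecture Note Series,
  147, Cambridge Univ. Press, Cambridge, 1990.

\bibitem{St1975} B. Stenstr\"om, {\it Rings of quotients}, Die
  Grundlehren der mathematischen Wissenschaften, 217, Springer, New York,
  1975.

\bibitem{Zh1996} Y. Zhou, The lattice of natural classes of modules,
  Comm. Algebra {\bf 24} (1996), 1637--1648.

\end{thebibliography}
\end{document}
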